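\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\hfill$\rule{2mm}{3mm}$\par\medskip}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}

\title{A subexponential bound on the monotone diameter of oriented matroid programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The digraph of an oriented matroid program may contain directed cycles, and then the proof of the quasi-polynomial bound on the monotone diameter of polytopes does not apply. We prove that in every oriented matroid program of rank $d+1$ on $n+2$ elements, each vertex is joined to the sink by a monotone path of length at most $e^{6\sqrt{n-d}}$. We also prove the bound $(16n)^{(1+o(1))d/\ln d}$. Both bounds hold between any two vertices of a shadow-vertex path, and for visibility walks in arbitrary triangulations of point sets.
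\end{abstract}

\section{Introduction}

Orient the graph of a $d$-polytope with $n$ facets by a linear function that is constant on no edge. The directed paths are called {\it monotone}. The {\it monotone diameter} is the largest distance, along monotone paths, from a vertex to the sink. It is the number of pivots that the best possible simplex method needs from the worst starting vertex. Kalai \cite{K1} showed that it is subexponential in $n$, and then improved this by adapting the argument of Kalai and Kleitman \cite{KK}.

\begin{theorem}[Kalai \cite{K2}]\label{kalai}
The monotone diameter of a $d$-polytope with $n$ facets is at most $n^{O(\log d)}$.
\end{theorem}

Oriented matroid programming \cite{Bland}, \cite{FL} keeps only the signs of a linear program. A program of rank $d+1$ on $n+2$ elements has a digraph with a unique sink, which generalizes the digraph of a $d$-polytope with $n$ facets. Edmonds, Fukuda and Mandel found that this digraph can have directed cycles (see Chapter 10 of \cite{OMbook}). A finite simplex method nevertheless exists \cite{Todd}. We ask how many pivots the best simplex method needs.

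The proof of Theorem \ref{kalai} ranks the facets by the largest objective value attained on each, and discards a facet once the path has risen above it. In a program with cycles there are no objective values, and a monotone path can return to a facet after passing through the sink of that facet. Short paths are known to exist if one of the requirements is dropped. If monotonicity is dropped, the Kalai--Kleitman bound holds for oriented matroids \cite{BKMN}. If feasibility is dropped, there are admissible pivot sequences of linear length \cite{FT}.

With both requirements, the results we know of concern small dimensions. Gallagher and Morris \cite{GM} settled cases with $d\le 5$ and $n\le 10$ by computer. Morris \cite{Mor} proved for $d\le 4$ the Holt--Klee property \cite{HK}, that there are $d$ independent monotone paths from source to sink, and deduced a bound on the distance from source to sink for $d=3$. In higher dimensions, independent paths would only divide the number of vertices by $d$. That number can be exponential in $n$, and of order $n^{\lfloor d/2\rfloor}$ for fixed $d$. We know of no earlier subexponential bound that allows cycles.

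Let $H_s=1+\frac12+\cdots+\frac1s$, and put
$$c_d=\min_{s\ge 1}\frac{d+s-1}{H_s}.$$
For $d\ge2$, the choice $s=d$ gives $c_d\le 2d/\ln d$. The choice $s=\lceil d/\ln d\rceil$ gives $c_d\le(1+o(1))\,d/\ln d$.

\begin{theorem}\label{main}
In an oriented matroid program of rank $d+1$ on $n+2$ elements, every vertex is joined to the sink by a monotone path of length at most
$$\min\left\{e^{6\sqrt{n-d}},\ (16n)^{c_d}\right\}.$$
\end{theorem}

As in \cite{Mor}, programs are bounded and have an objective in general position. They may be degenerate, and they need not be realizable or Euclidean.

We start from the oriented matroid version of the shadow-vertex path, which is described in \cite{S} and is the main tool of \cite{Mor}. This path is not itself short: Black and Xue \cite{BX} show that all shadow-vertex paths of a polytope can be exponentially long. We prove that if two vertices of such a path lie on a common face, then they lie {\it in the same order} on a shadow-vertex path of that face. This allows an induction on the distance between any two vertices of the path, in which nothing is ever discarded and cycles play no role. Two counting arguments then show that a long path has vertices that are far apart and lie on a common face of small dimension.

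Combining distance layers with induction on faces goes back to Larman \cite{Lar}; see also \cite{KK} and \cite{EHRR}. Our first count is the one behind the Johnson bound for codes \cite{Joh}. The second adapts the entropy argument for priority encoding of Albanese, Bl\"omer, Edmonds, Luby and Sudan \cite{PET}.

The right hand side element of the program is used only to produce a triangulation. The bounds therefore hold for triangulations that come from no program, as we explain in Section 7.

\section{Oriented matroids}

Our notation is that of \cite{OMbook}, where the following facts can be found. For a sign vector $X$ we write $X_+$ and $X_-$ for the sets of positive and negative entries.

\begin{description}
\item[Orthogonality.] If $X$ is a vector and $Y$ is a covector, then the products $X_eY_e$ are all zero or include both signs.
\item[Elimination.] If $Y,Y'$ are covectors and $Y_a=-Y'_a\ne0$, there is a covector $W$ with $W_a=0$ that agrees with the composition $Y\circ Y'$ wherever $Y$ and $Y'$ do not have opposite signs.
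\item[Minors.] The covectors of $\M\backslash J$ are the restrictions of the covectors of $\M$. The covectors of $\M/J$ are the restrictions of those that vanish on $J$. The vectors of $\M/J$ are the restrictions of the vectors of $\M$. Duality exchanges deletion and contraction.
\item[Small rank.] An oriented matroid of rank at most 2, or with a dual of rank at most 2, is realizable.
\item[Lexicographic extensions.] (Section 7.2 of \cite{OMbook}.) Given elements $a_1,\ldots,a_k$ and signs $s_1,\ldots,s_k$, there is an extension of the same rank by an element $z=[a_1^{s_1},\ldots,a_k^{s_k}]$ with the following property. Each cocircuit $Y$ extends to a cocircuit with $Y_z=s_iY_{a_i}$, where $i$ is the least index with $Y_{a_i}\ne0$, and with $Y_z=0$ if there is no such index. In particular, if the list contains a base, then $z$ lies on no hyperplane spanned by the old elements.
\end{description}

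Let $\N$ have rank $d$, and let $A$ and $T$ be disjoint sets of elements. We say that $T$ is {\it in general position} with respect to $A$ if $I\cup T'$ is independent whenever $I\subseteq A$ is independent, $T'\subseteq T$, and $|I|+|T'|\le d$.

\section{Oriented matroid programming}

\subsection{The digraph of a program}

A {\it program} is an oriented matroid $\M$ of rank $d+1\ge2$ on $[n]\cup\{f,g\}$, with objective element $f$ and right hand side element $g$. We assume that $\M\backslash f$ also has rank $d+1$, that every nonnegative cocircuit of $\M\backslash f$ is positive on $g$, and that every circuit containing $f$ has $d+2$ elements. By the second assumption, $\M\backslash f/g$ has no nonzero nonnegative covector. By the third, $\{f\}$ is in general position with respect to $[n]$ in $\M/g$.

The vertices of the digraph $K_f$ are the zero sets of the nonnegative cocircuits of $\M\backslash f$. Two vertices $v,v'$ are adjacent if $v\cap v'$ has rank $d-1$. In that case $\M/g$ has a cocircuit $Z$ that is zero on $v\cap v'$, positive on $v\backslash v'$ and negative on $v'\backslash v$. The arc goes from $v$ to $v'$ if $Z_f=+$. The digraph $K_f$ has a unique sink (see \cite{Mor}, and Theorem 10.1.13 of \cite{OMbook}).

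\subsection{Passing to a triangulation}

For a base $\sigma$ of an oriented matroid and $e\in\sigma$, let $Z(\sigma,e)$ be the cocircuit that is zero on $\sigma\backslash e$ and positive on $e$. We call $\sigma\backslash e$ a {\it wall} of $\sigma$.

\begin{definition}\label{tri}
Let $\N$ be an oriented matroid of rank $d\ge1$, and let $A$ be a subset of its ground set. A {\rm separated triangulation} on $A$ is a nonempty family $\Sigma$ of bases contained in $A$, called {\rm cells}, with two properties.
\begin{description}
\item[(T1)] If $\sigma\in\Sigma$ and $e\in\sigma$, then $\sigma\backslash e$ is contained in a second cell, or $Z(\sigma,e)$ is nonnegative on the whole ground set.
\item[(T2)] For distinct cells $\sigma,\tau$ there is a covector that is positive on $\sigma\backslash\tau$, zero on $\sigma\cap\tau$ and negative on $\tau\backslash\sigma$. We say that it {\rm separates} $\sigma$ from $\tau$.
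\end{description}
\end{definition}

If $\sigma$ and $\tau$ share the wall $\sigma\backslash e=\tau\backslash e'$, then (T2) gives $Z(\tau,e')=-Z(\sigma,e)$. Hence a wall is in at most two cells.

Let $p\notin A$ be an element in general position with respect to $A$. The digraph $K(\Sigma,p)$ has the cells as vertices. It has an arc from $\sigma$ to $\tau$ if they share a wall $\sigma\backslash e$ with $Z(\sigma,e)_p=-$.

\begin{proposition}\label{perturb}
Let $\M$ be a program and $v$ a vertex of $K_f$. Let $\N$ be obtained from $\M/g$ by replacing $f$ with its negative $p$. There are a separated triangulation $\Sigma$ of $\N$ on $[n]$ and a map from its cells to the vertices of $K_f$ with the following properties. The vertex $v$ is in the image. Each arc of $K(\Sigma,p)$ is mapped to an arc or to a single vertex. A sink of $K(\Sigma,p)$ is mapped to the sink of $K_f$.
\end{proposition}

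\begin{proof}
We apply the usual lexicographic perturbation of the right hand side. Put $\M_0=\M\backslash f$. Choose a base $\sigma_0\subseteq v$ of $\M_0/g$, and list $[n]\backslash\sigma_0$ as $e_1,\ldots,e_{n-d}$. These elements form a base of $\M_0^*$. Extend $\M_0^*$ by
$$g'=[g^+,e_1^-,\ldots,e_{n-d}^-],$$
delete $g$, and let $\M'$ be the dual of the result. Then $\M'$ has rank $d+1$, and $\M'/g'=\M_0/g=\N\backslash p$.

For a base $\sigma$ of $\M_0/g$, let $Y^\sigma$ be the cocircuit of $\M_0$ that is zero on $\sigma$ and positive on $g$. Let $\hat Y^\sigma$ be the cocircuit of $\M'$ that is zero on $\sigma$ and positive on $g'$. For $e\in[n]\backslash\sigma$, let $X$ be the circuit of $\M_0$ with support in $\sigma\cup\{g,e\}$ and $X_e=+$. It is a cocircuit of $\M_0^*$, so the extension gives it an entry $X_{g'}\ne0$. By orthogonality,
$$Y^\sigma_e=-X_g\qquad\mbox{and}\qquad\hat Y^\sigma_e=-X_{g'}.$$
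Thus the zero set of $\hat Y^\sigma$ is exactly $\sigma$, and $\hat Y^\sigma_e=Y^\sigma_e$ whenever $Y^\sigma_e\ne0$. If $\sigma=\sigma_0$ and $Y^\sigma_e=0$, then $X_{g'}=-X_e$, so $\hat Y^\sigma_e=+$.

Let $\Sigma$ consist of the bases $\sigma$ for which $\hat Y^\sigma$ is nonnegative. For such a base $Y^\sigma$ is nonnegative too, and we map $\sigma$ to the zero set $v(\sigma)$ of $Y^\sigma$. We have $\sigma_0\in\Sigma$ and $v(\sigma_0)=v$.

Eliminating $g'$ between $\hat Y^\tau$ and $-\hat Y^\sigma$ gives a covector of $\N\backslash p$ that separates $\sigma$ from $\tau$. It extends to a covector of $\N$, which proves (T2).

For (T1), let $\omega=\sigma\backslash e$ be a wall of a cell. Realize $\M'/\omega$ by linear forms on the plane. The cocircuit $\hat Y^\sigma$ is positive on all elements of $\M'/\omega$ but $e$, so the forms are simultaneously nonnegative on a pointed cone of dimension 2. One extreme ray gives $\hat Y^\sigma$. The other gives a second nonnegative cocircuit of $\M'$ that vanishes on $\omega$. It is positive on $g'$, because $\M'/g'$ has no nonzero nonnegative covector. So it is $\hat Y^\tau$ for a cell $\tau\ne\sigma$ containing $\omega$. Thus every wall is in two cells.

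Suppose there is an arc from $\sigma$ to $\tau$ across $\omega=\sigma\backslash e$, and $v(\sigma)\ne v(\tau)$. Then $v(\sigma)\cap v(\tau)$ is spanned by $\omega$, and $e\in v(\sigma)\backslash v(\tau)$. The two vertices are therefore adjacent, and the cocircuit that orients their edge is $Z(\sigma,e)$. It is negative on $p$ and hence positive on $f$, so the arc goes from $v(\sigma)$ to $v(\tau)$.

Finally, let $\sigma$ be a sink. Then $Z(\sigma,e)_p=+$ for all $e\in\sigma$, so $\N$ has a circuit with positive part $\sigma$ and negative part $\{p\}$. By orthogonality, every cocircuit of $\N$ that is nonnegative on $v(\sigma)$ is positive on $p$. Hence no arc leaves $v(\sigma)$.
\end{proof}

\section{The path along a segment}

In this section $\Sigma$ is a separated triangulation of $\N$ on $A$, and $h,p$ are two further elements such that $\{h,p\}$ is in general position with respect to $A$. The path below is the one constructed in Lemma 4.6 of \cite{S} and used in \cite{Mor}. We need two additional facts about it. It contains every cell that meets the segment from $h$ to $p$, and the order of two of its cells can be read from a covector that separates them.

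Call a set $\omega\subseteq A$ {\it pierced} if $\N$ has a vector $X$ with $X_+=\omega$ and $\emptyset\ne X_-\subseteq\{h,p\}$. A cell {\it covers} $h$ if it is pierced by a vector with $X_-=\{h\}$, and likewise for $p$. A pierced wall $\sigma\backslash e$ of a cell $\sigma$ is an {\it entry} of $\sigma$ if $Z(\sigma,e)_h=-$, and an {\it exit} of $\sigma$ if $Z(\sigma,e)_p=-$.

\begin{lemma}\label{local}
Let $\sigma$ be a cell.
\begin{enumerate}
\item If a wall $\sigma\backslash e$ is pierced, then it is pierced by a vector with $X_-=\{h,p\}$, the signs of $Z(\sigma,e)$ on $h$ and $p$ are opposite, and $\sigma$ is pierced.
\item Suppose $\sigma$ is pierced. It has no entry if it covers $h$, and exactly one otherwise. It has no exit if it covers $p$, and exactly one otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of the restriction of $\N$ to $\sigma\cup\{h,p\}$ has rank 2. So this restriction is realized by the unit vectors of $\mathbb{R}^\sigma$, a vector $x$ for $h$, and a vector $y$ for $p$. The signs of $Z(\sigma,e)$ on $h$ and $p$ are those of $x_e$ and $y_e$. Put $z(\lambda)=(1-\lambda)x+\lambda y$. A subset of $\sigma$ is pierced exactly when it is the support of a nonnegative $z(\lambda)$ with $0\le\lambda\le1$.

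By general position, no coordinate of $z(\lambda)$ vanishes at $\lambda=0$ or $\lambda=1$, and no two coordinates vanish at the same $\lambda$. A coordinate changes sign where it vanishes. So the set of $\lambda\in[0,1]$ with $z(\lambda)\ge0$ is either empty or a closed interval of positive length, in whose interior $z(\lambda)$ is positive. Its left end is $0$ if $\sigma$ covers $h$, and is otherwise the zero of a single coordinate $e$ with $x_e<0<y_e$. Its right end is $1$ if $\sigma$ covers $p$, and is otherwise the zero of a single coordinate $e$ with $x_e>0>y_e$. Both statements follow.
\end{proof}

\begin{lemma}\label{order}
Let $\sigma,\tau$ be distinct pierced cells, and let $Z$ separate $\sigma$ from $\tau$. Then $Z_h=-Z_p\ne0$, and $Z_h$ does not depend on the choice of $Z$.
\end{lemma}

\begin{proof}
Orthogonality with a vector piercing $\sigma$ shows that $Z$ is positive on $h$ or on $p$. Orthogonality with a vector piercing $\tau$ shows that it is negative on one of them. If two separating covectors had opposite signs on $h$, eliminating $h$ would give a separating covector that is zero on $h$, which we have just excluded.
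\end{proof}

Write $\sigma\prec\tau$ if $Z_h=+$. Since $-Z$ separates $\tau$ from $\sigma$, exactly one of $\sigma\prec\tau$ and $\tau\prec\sigma$ holds.

If $\omega$ is an exit of $\sigma$, then by (T1) it lies in a second cell $\sigma'$. By Lemma \ref{local}, $\sigma'$ is pierced and $\omega$ is its entry. We call $\sigma'$ the {\it successor} of $\sigma$. Then $\sigma\prec\sigma'$, and $K(\Sigma,p)$ has an arc from $\sigma$ to $\sigma'$. In the same way, a cell with an entry is the successor of exactly one cell.

\begin{lemma}\label{step}
Let $\sigma'$ be the successor of $\sigma$, and let $\tau$ be a pierced cell different from both. Then $\sigma\prec\tau$ if and only if $\sigma'\prec\tau$.
\end{lemma}

\begin{proof}
Let $Z$ separate $\sigma$ from $\tau$, and let $Z'$ separate $\sigma'$ from $\tau$. Both are nonnegative on $\omega=\sigma\cap\sigma'$ and nonpositive on $\tau$. Suppose that $Z_h=-Z'_h$, and eliminate $h$. The resulting covector $W$ has $W_h=0$. It is nonnegative on $\omega$, nonpositive on $\tau$, and negative on $\tau\backslash\sigma$. Orthogonality with a vector piercing $\tau$ forces $W_p=-$. But then $W$ is not orthogonal to the vector with positive part $\omega$ and negative part $\{h,p\}$.
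\end{proof}

\begin{proposition}\label{path}
If there are pierced cells, they form a single directed path $\sigma_0,\sigma_1,\ldots,\sigma_m$ of $K(\Sigma,p)$. Its first cell is the only cell covering $h$, and its last cell is the only cell covering $p$. Moreover, $\sigma_i\prec\sigma_j$ if and only if $i<j$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the successor relation partitions the pierced cells into directed paths and cycles. Each of these paths starts at a cell covering $h$ and ends at a cell covering $p$.

Let $\tau_0,\ldots,\tau_r$ be distinct cells, with $r\ge1$, each the successor of the one before. Then $\tau_0\prec\tau_1$, and repeated use of Lemma \ref{step} gives $\tau_0\prec\tau_r$. In particular $\tau_0$ is not the successor of $\tau_r$. So there are no cycles, and on each path the order agrees with $\prec$.

If two distinct cells covered $h$, then by orthogonality a covector separating them would be both positive and negative on $h$. The same applies to $p$. Hence there is only one path.
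\end{proof}

We call this path the {\it shadow path} of $(\Sigma,h,p)$.

\begin{corollary}\label{start}
Let $\Sigma$ be a separated triangulation on $A$, and let $p$ be in general position with respect to $A$. For every cell $\sigma$ there is an extension by an element $h$ whose shadow path leads from $\sigma$ to the unique sink of $K(\Sigma,p)$.
\end{corollary}

\begin{proof}
Write $\sigma=\{a_1,\ldots,a_d\}$ and take $h=[a_1^+,\ldots,a_d^+]$. Covectors extend, and nonnegative cocircuits remain nonnegative, so (T1) and (T2) still hold. The set $\{h,p\}$ is in general position, because $h$ lies on no hyperplane spanned by the other elements. The cell $\sigma$ covers $h$, since $Z(\sigma,e)_h=+$ for all $e\in\sigma$. So the shadow path leads from $\sigma$ to the only cell covering $p$. By (T1), a cell $\tau$ is a sink exactly when $Z(\tau,e)_p=+$ for all $e\in\tau$, that is, when it covers $p$.
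\end{proof}

\section{Shortcuts through common faces}

For a proper subset $J$ of a cell, let $\Sigma/J=\{\sigma\backslash J: J\subseteq\sigma\in\Sigma\}$. For a nondegenerate program, this corresponds to the face on which the constraints in $J$ are tight.

\begin{lemma}\label{link}
Suppose that $\sigma$ precedes $\tau$ on the shadow path of $(\Sigma,h,p)$, and let $J\subseteq\sigma\cap\tau$. Then $\Sigma/J$ is a separated triangulation of $\N/J$ on $A\backslash J$, with $\{h,p\}$ in general position. Its digraph is the subdigraph of $K(\Sigma,p)$ induced by the cells containing $J$. The cell $\sigma\backslash J$ precedes $\tau\backslash J$ on its shadow path.
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be cells containing $J$. The cocircuits $Z(\rho,e)$ with $e\notin J$ vanish on $J$, and so does every covector separating $\rho$ from $\rho'$. Their restrictions play the same roles in $\N/J$. This gives (T1), (T2) and the statement about the digraph. General position is inherited because $J$ is an independent subset of $A$.

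The vectors piercing $\sigma$ and $\tau$ restrict to vectors of $\N/J$ piercing $\sigma\backslash J$ and $\tau\backslash J$. By Proposition \ref{path} we have $\sigma\prec\tau$, so a covector separating $\sigma$ from $\tau$ is positive on $h$. Its restriction shows that $\sigma\backslash J\prec\tau\backslash J$. Now apply Proposition \ref{path} to $\Sigma/J$.
\end{proof}

Fix an integer $\delta\ge1$. For $k\ge1$, consider all shadow paths of separated triangulations of rank $k$ with $|A|\le k+\delta$. Let $D(k)$ be the largest directed distance from a cell of such a path to the same or a later cell of the path. Distances are measured in the whole digraph $K(\Sigma,p)$. We have $D(k)<\binom{k+\delta}{k}$, and we put $D(0)=0$.

\begin{lemma}\label{windows}
Let $k\ge1$ and $L=D(k)$. There are $k$-element subsets $B_0,\ldots,B_L$ of a set of size $k+\delta$ such that, for $1\le j\le k$,
$$|B_a\cap B_b|\ge j\quad\Longrightarrow\quad|a-b|\le D(k-j).$$
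\end{lemma}

\begin{proof}
Take cells $\sigma,\tau$ of a shadow path that attain $D(k)$. As we follow the path from $\sigma$ to $\tau$, the distance from $\sigma$ starts at $0$, ends at $L$, and increases by at most one in each step. Let $B_a$ be the first cell of this part of the path at distance $a$ from $\sigma$. The cells $B_0,\ldots,B_L$ are distinct and occur in this order.

Let $a<b$, and let $J$ be a $j$-element subset of $B_a\cap B_b$. By Lemma \ref{link}, there is a directed path from $B_a$ to $B_b$ of length at most $D(k-j)$. Hence $b\le a+D(k-j)$.
\end{proof}

\begin{proposition}\label{count}
For every $k$ we have $D(k)\le e^{6\sqrt\delta}$.
\end{proposition}

\begin{proof}
Put $S_k=\sum_{i=0}^k(2D(i)+1)$, so that $S_0=1$. For $k\ge1$ take the sets of Lemma \ref{windows}, and let $m_e$ be the number of them that contain $e$. The Cauchy--Schwarz inequality gives
$$\sum_{a,b}|B_a\cap B_b|=\sum_e m_e^2\ge\frac{k^2(L+1)^2}{k+\delta}.$$
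On the other hand, for each $a$,
$$\sum_b|B_a\cap B_b|=\sum_{j=1}^k\bigl|\{b:|B_a\cap B_b|\ge j\}\bigr|\le\sum_{j=1}^k\bigl(2D(k-j)+1\bigr)=S_{k-1}.$$
Therefore $D(k)+1\le(k+\delta)S_{k-1}/k^2$, and
$$S_k\le\left(1+\frac2k+\frac{2\delta}{k^2}\right)S_{k-1}\le\left(1+\frac2k\right)\left(1+\frac{2\delta}{k^2}\right)S_{k-1}.$$
Euler's formula $\prod_{i\ge1}(1+x^2/i^2)=\sinh(\pi x)/(\pi x)$, with $x=\sqrt{2\delta}$, yields
$$S_k\le\frac{(k+1)(k+2)}{2}\cdot\frac{e^{\pi\sqrt{2\delta}}}{2\pi\sqrt{2\delta}}.$$
For $k\le\delta$ the right side is at most $\delta^2e^{\pi\sqrt{2\delta}}$. This is at most $e^{6\sqrt\delta}$, because $2\ln\delta\le1.5\sqrt\delta$ and $\pi\sqrt2<4.5$.

If $k>\delta$, any two cells have at least $k-\delta$ elements in common. Contracting $k-\delta$ of them and using Lemma \ref{link} gives $D(k)\le D(\delta)$.
\end{proof}

\section{A bound for small dimension}

When $d$ is much smaller than $\sqrt n$, it is better to count tuples of elements than single elements. The idea is that any $j$ elements of $B_t$ almost determine the leading binary digits of $t$. A digit that is determined by $j$ elements then uses up $1/j$ of a bit of the information carried by each element, and an element carries at most $\log n$ bits. This is the accounting of \cite{PET}.

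Fix $n>d$, and let $\delta=n-d$ in the definition of $D$. Here $\log$ has base 2, and $\mathbf{H}$ denotes Shannon entropy. For $0\le k\le d$, let $a_k$ be the least nonnegative integer such that $D(i)<2^{a_k}$ for all $i\le k$. Then $a_0=0$, and the differences $\alpha_k=a_k-a_{k-1}$ are nonnegative.

\begin{lemma}\label{entropy}
For $1\le k\le d$,
$$\sum_{i=1}^k\frac{\alpha_i}{k-i+1}\le\log(16n).$$
\end{lemma}

\begin{proof}
We use induction on $k$. If $\alpha_k=0$, the sum is at most the corresponding sum for $k-1$, which is empty when $k=1$. So assume that $\alpha_k\ge1$. Then $D(k)\ge2^{a_k-1}$.

Put $\ell_0=a_k-1$, and $\ell_j=a_{k-j}$ for $1\le j\le k$. Thus $\ell_0\ge\ell_1\ge\cdots\ge\ell_k=0$. Take the sets of Lemma \ref{windows}, which lie in a set of size at most $n$. Choose $t$ uniformly from $\{0,\ldots,2^{\ell_0}-1\}$, and let $x_1,\ldots,x_k$ be a uniformly random ordering of $B_t$. Put $T_j=\lfloor t/2^{\ell_j}\rfloor$. Then $T_0$ is constant, $T_k=t$, and $T_{j-1}$ is a function of $T_j$, with
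$$\mathbf{H}(T_j\mid T_{j-1})=\ell_{j-1}-\ell_j.$$

Given $x_1,\ldots,x_j$, any two possible values of $t$ differ by at most $D(k-j)<2^{\ell_j}$. So $T_j$ has at most two possible values, and $\mathbf{H}(T_j\mid x_1,\ldots,x_j,T_{j-1})\le1$. Expanding $\mathbf{H}(x_1,\ldots,x_j,T_j\mid T_{j-1})$ in two ways, we get
\begin{equation}\label{gain}
\mathbf{H}(x_1,\ldots,x_j\mid T_{j-1})\ge\mathbf{H}(x_1,\ldots,x_j\mid T_j)+\ell_{j-1}-\ell_j-1.
\end{equation}

Put $u_0=\log n$, and $u_j=\mathbf{H}(x_1,\ldots,x_j\mid T_j)/j$ for $j\ge1$. Given $T_{j-1}$, the distribution of $(x_1,\ldots,x_k)$ is invariant under permutations. Hence $\mathbf{H}(x_i\mid x_1,\ldots,x_{i-1},T_{j-1})$ is nonincreasing in $i$, and so is the average of the first $i$ of these terms. It follows that
\begin{equation}\label{han}
\frac1j\,\mathbf{H}(x_1,\ldots,x_j\mid T_{j-1})\le u_{j-1}.
\end{equation}
For $j=1$ this just says that $\mathbf{H}(x_1)\le\log n$.

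Together, (\ref{gain}) and (\ref{han}) give $u_{j-1}-u_j\ge(\ell_{j-1}-\ell_j-1)/j$. Also $u_k=(\log k!)/k\ge\log(k/e)$, and the harmonic number $H_k$ is at most $1+\log k$. Summing over $j$,
$$\sum_{j=1}^k\frac{\ell_{j-1}-\ell_j}{j}\le\log n-\log(k/e)+H_k\le\log n+3.$$
Finally, $\ell_0-\ell_1=\alpha_k-1$, and $\ell_{j-1}-\ell_j=\alpha_{k-j+1}$ for $j\ge2$. So the sum in the lemma is at most $\log n+4$.
\end{proof}

\begin{proposition}\label{fixed}
$D(d)\le(16n)^{c_d}$.
\end{proposition}

\begin{proof}
For every $m\ge1$ we have
$$\sum_{i=1}^{\min(m,d)}\frac{\alpha_i}{m-i+1}\le\log(16n).$$
For $m\le d$ this is Lemma \ref{entropy}, and for $m>d$ each term is at most the corresponding term for $m=d$. Fix $s\ge1$ and add these inequalities for $m=1,\ldots,d+s-1$. The coefficient of $\alpha_i$ becomes $H_{d+s-i}\ge H_s$. Thus $a_dH_s\le(d+s-1)\log(16n)$. Since $D(d)<2^{a_d}$, the claim follows.
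\end{proof}

\begin{theorem}\label{general}
Let $\Sigma$ be a separated triangulation of rank $d$ on a set $A$ of $n>d$ elements, and let $p$ be in general position with respect to $A$. Put
$$\Delta=\min\left\{e^{6\sqrt{n-d}},\ (16n)^{c_d}\right\}.$$
\begin{enumerate}
\item If $\sigma$ precedes $\tau$ on a shadow path, then $K(\Sigma,p)$ has a directed path from $\sigma$ to $\tau$ of length at most $\Delta$.
\item Every cell is joined to the sink of $K(\Sigma,p)$ by a directed path of length at most $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement combines Propositions \ref{count} and \ref{fixed}. The second follows from the first and Corollary \ref{start}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Given a vertex $v$, take the triangulation of Proposition \ref{perturb} and a cell that is mapped to $v$. Every wall is in two cells, so $n>d$. Theorem \ref{general} gives a directed path of length at most $\Delta$ from this cell to the sink. Its image is a directed walk in $K_f$ from $v$ to the sink, and this walk contains a monotone path of length at most $\Delta$ with the same ends.\hfill$\rule{2mm}{3mm}$

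\section{Non-lifting triangulations and visibility walks}

Definition \ref{tri} does not ask that the cells come from a program. It is satisfied by every complete simplicial fan in $\mathbb{R}^d$, and by every triangulation of a point set. For (T2), recall that two polyhedral cones meeting in a common face are separated by a hyperplane that meets each of them in exactly that face (Section 1.2 of \cite{Ful}).

A {\it visibility walk} toward a point $p$ in a triangulation moves from a simplex to a neighbor across a facet whose hyperplane separates the simplex from $p$. Such walks are a standard method of point location. They cannot cycle in a regular triangulation \cite{Ede}, but they can in others \cite{DPT}.

\begin{corollary}
Let $\Sigma$ be any triangulation of a set $A$ of $n$ points that affinely span $\mathbb{R}^{d-1}$. Let $p$ be a point of the convex hull of $A$ that lies on no hyperplane spanned by points of $A$. From every simplex there is a visibility walk to the simplex containing $p$ with at most $\min\{e^{6\sqrt{n-d}},(16n)^{c_d}\}$ steps.
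\end{corollary}

\begin{proof}
If $n=d$ there is only one simplex. Otherwise let $\N$ be the oriented matroid of affine dependencies of $A\cup\{p\}$, which has rank $d$. A wall that is in only one simplex spans a supporting hyperplane of the convex hull, so (T1) holds. The directed paths of $K(\Sigma,p)$ are visibility walks, and Theorem \ref{general} applies.
\end{proof}

The first part of Theorem \ref{general} also says something about simple polytopes, through their normal fans. Any vertex of a generic shadow-vertex path is joined to any later vertex of that path by a monotone path of subexponential length. Theorem \ref{kalai} does not give this, since the later vertex need not be the sink.

\section{Quasi-polynomial bounds}

We have not shown that Theorem \ref{kalai} itself holds for oriented matroid programs. The Kalai--Kleitman recursion passes to subproblems with half as many constraints. A shortcut in Lemma \ref{link} may meet constraints that the original path never met, so our induction keeps $n-d$ fixed. We do not know whether directed cycles can force the monotone diameter to be more than quasi-polynomial.

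Our proof shows that short paths exist, but it does not give an efficient pivot rule for finding them. Shortcuts taken on independent paths may also meet each other, and the argument does not decide whether the Holt--Klee property holds in every rank.

\begin{thebibliography}{99}

\bibitem{PET} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby and M. Sudan, Priority encoding transmission, {\it IEEE Trans. Inform. Theory} 42 (1996), 1737--1744.

\bibitem{BKMN} K. B\'erczi, K. Knauer, L. P. Montejano and B. N\'ador, Embracing exchange sequences and oriented matroid polyhedron diameter, arXiv:2606.19573.

\bibitem{OMbook} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, {\it Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BX} A. E. Black and L. Xue, Any proof of polynomial Hirsch must be completely incoherent, arXiv:2607.11628.

\bibitem{Bland} R. G. Bland, A combinatorial abstraction of linear programming, {\it J. Combin. Theory Ser. B} 23 (1977), 33--57.

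\bibitem{DPT} O. Devillers, S. Pion and M. Teillaud, Walking in a triangulation, {\it Internat. J. Found. Comput. Sci.} 13 (2002), 181--199.

\bibitem{Ede} H. Edelsbrunner, An acyclicity theorem for cell complexes in $d$ dimensions, {\it Combinatorica} 10 (1990), 251--260.

\bibitem{EHRR} F. Eisenbrand, N. H\"ahnle, A. Razborov and T. Rothvo\ss, Diameter of polyhedra: limits of abstraction, {\it Math. Oper. Res.} 35 (2010), 786--794.

\bibitem{FL} J. Folkman and J. Lawrence, Oriented matroids, {\it J. Combin. Theory Ser. B} 25 (1978), 199--236.

\bibitem{FT} K. Fukuda and T. Terlaky, On the existence of a short admissible pivot sequence for feasibility and linear optimization problems, {\it Pure Math. Appl.} 10 (1999), 431--447.

\bibitem{Ful} W. Fulton, {\it Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{GM} J. M. Gallagher and W. D. Morris, Jr., A proof of the strict monotone 5-step conjecture, arXiv:1806.03403.

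\bibitem{HK} F. Holt and V. Klee, A proof of the strict monotone 4-step conjecture, {\it Contemp. Math.} 223 (1999), 201--216.

\bibitem{Joh} S. M. Johnson, A new upper bound for error-correcting codes, {\it IRE Trans. Inform. Theory} 8 (1962), 203--207.

\bibitem{K1} G. Kalai, Upper bounds for the diameter and height of graphs of convex polyhedra, {\it Discrete Comput. Geom.} 8 (1992), 363--372.

\bibitem{K2} G. Kalai, A subexponential randomized simplex algorithm, {\it Proc. 24th ACM Symposium on Theory of Computing} (1992), 475--482.

\bibitem{KK} G. Kalai and D. J. Kleitman, A quasi-polynomial bound for the diameter of graphs of polyhedra, {\it Bull. Amer. Math. Soc.} 26 (1992), 315--316.

\bibitem{Lar} D. G. Larman, Paths on polytopes, {\it Proc. London Math. Soc.} (3) 20 (1970), 161--178.

\bibitem{Mor} W. D. Morris, Jr., On the Holt-Klee property for oriented matroid programming, arXiv preprint, 2021.

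\bibitem{S} F. Santos, Triangulations of oriented matroids, {\it Mem. Amer. Math. Soc.} 156 (2002), no. 741.

\bibitem{Todd} M. J. Todd, Linear and quadratic programming in oriented matroids, {\it J. Combin. Theory Ser. B} 39 (1985), 105--133.

\end{thebibliography}

\end{document}
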